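\documentclass[a4paper,12pt]{article}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Mon}{\operatorname{Mon}}
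\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Kn}[1]{\mathrm{K3}^{[#1]}}
\newcommand{\Kum}{\mathrm{Kum}}
\newcommand{\OG}{\mathrm{OG}}

\title{Dynamical degrees of birational automorphisms\\ of hyperk\"ahler manifolds\\ with minimal Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the quadratic Salem numbers that are dynamical degrees of birational automorphisms of projective hyperk\"ahler manifolds of known type with Picard number $2$. All of them occur except those of trace $5$, $9$, $19$, $21$, $31$ and at most one other. We also show that, for every even $d\le 20$, almost all Salem numbers of degree $d$ occur with Picard number $d$. The bound $20$ is optimal.
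\end{abstract}

\section{Introduction}
Let $X$ be a \textit{hyperk\"ahler manifold}, that is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form. The Beauville--Bogomolov--Fujiki form gives $H^2(X,\bZ)$ the structure of a lattice of signature $(3,b_2(X)-3)$. We say that $X$ is \textit{of known type} if it is a K3 surface, or belongs to one of the deformation types $\Kn{n}$, $\Kum_n$ ($n\ge2$), $\OG6$ and $\OG10$.

Suppose that $X$ is projective, and let $f$ be a birational automorphism of $X$. Since $f$ is an isomorphism in codimension one, it induces an isometry $f^*$ of $H^2(X,\bZ)$, and the spectral radius $\lambda(f)$ of $f^*$ is the (first) \textit{dynamical degree} of $f$. If $\lambda(f)>1$ then it is a \textit{Salem number}: an algebraic integer $\lambda>1$, conjugate to $\lambda^{-1}$, whose remaining conjugates, if any, lie on the unit circle. Its degree is at most the Picard number $\rho_X$.

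K.~Oguiso asked which Salem numbers are dynamical degrees on hyperk\"ahler manifolds, see \cite[\S1]{MM}. The non-projective case is studied by E.~Bayer-Fluckiger, S.~Muller and M.~Sch\"utt \cite{BMS}. In the projective case, G.~Martin and G.~Mezzedimi \cite{MM} determine the smallest dynamical degree greater than $1$ in each known deformation type. S.~Brandhorst \cite{Br} shows that every Salem number of degree at most $20$ has a power that occurs on a projective K3 surface. E.~Amerik and M.~Verbitsky \cite{AV} construct automorphisms of positive entropy with $\rho_X=2$ in every deformation type with $b_2\ge5$.

This article treats Oguiso's question when the Picard number is as small as possible. We call a Salem number $\lambda$ of degree $d$ \textit{minimally realizable} if $\lambda=\lambda(f)$ for a birational automorphism $f$ of a projective hyperk\"ahler manifold of known type with Picard number $d$. For K3 surfaces and $d=2$, the answer is due to K.~Hashimoto, J.~Keum and K.~Lee \cite{HKL} and to Y.~Takada \cite{Ta}.

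\begin{theorem}[{\cite[Theorem B]{Ta}}]\label{th:K3}
An integer $\tau\ge3$ equals $\lambda(f)+\lambda(f)^{-1}$ for an automorphism $f$ of a projective K3 surface with Picard number $2$ if and only if $\tau=a^2-2$ with $a\ge3$, or $\tau=a^2+2$ with $a\ge1$ and $a\notin\{2,3,5,7,13,17\}$.
\end{theorem}

These integers have density zero. When all dimensions are allowed, only finitely many integers are missed.

\begin{thmintro}\label{th:A}
Let $\lambda$ be a Salem number of degree $2$, and put $\tau=\lambda+\lambda^{-1}$. Then $\lambda$ fails to be minimally realizable if and only if $\tau-2$ is a prime and one of the following holds:
\begin{enumerate}
\item $\tau+2$ is a prime, and $\bQ(\lambda)$ has class number $1$.
\item $\tau+2$ is a product of two distinct primes congruent to $3$ modulo $4$, and $\bQ(\lambda)$ has class number $2$.
\end{enumerate}
Case \textup{(i)} occurs exactly for $\tau=5,9,21$. Case \textup{(ii)} occurs for $\tau=19,31$, for no other $\tau<2000$, and for at most one $\tau\ge2000$.
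\end{thmintro}

To state the result in higher degree, let $\lambda$ be a Salem number of degree $d$. Let $S$ and $R$ be the minimal polynomials of $\lambda$ and $\lambda+\lambda^{-1}$. We call a prime $p$ \textit{bad} if $p=2$, or if $p^2$ divides $S(1)$ or $S(-1)$. Let $c(\lambda)$ be the largest divisor of $\disc R$ composed of bad primes, and let $s(\lambda)$ be the product of the odd primes that divide $S(1)$ exactly once. In density statements, Salem numbers of a fixed degree are ordered by size.

\begin{thmintro}\label{th:B}
Let $d\ge2$ be even.
\begin{enumerate}
\item Suppose that $d\le20$. For every $\eta>0$ there is a constant $C$ such that every Salem number $\lambda$ of degree $d$ with
\[ s(\lambda)\ge C\,c(\lambda)^d\lambda^{\eta} \]
is the dynamical degree of a birational automorphism of a projective manifold of type $\Kn{n}$ with Picard number $d$, where $n=S(-1)+1$.
\item If $d\le20$ then the minimally realizable Salem numbers have density $1$ among those of degree $d$.
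\item If $d\ge22$ then the dynamical degrees of birational automorphisms of projective hyperk\"ahler manifolds of known type have density $0$ among the Salem numbers of degree $d$.
\end{enumerate}
\end{thmintro}

For both theorems, we glue a lattice on which the isometry has characteristic polynomial $S$ to two lattices on which it acts by opposite signs. One of the two becomes the transcendental lattice. The other has rank one and determines the dimension of $X$. Gluing, the twisting of trace forms and the notion of an obstructing root are taken from \cite{GM,Mc}. The main task is to avoid exceptional divisors, and we do so by varying the ideal class of the first lattice. A class number one theorem enters \cite{HKL} for the same reason.

\begin{remark}
The argument for Theorem \ref{th:B}\,(iii) also shows that projective K3 surfaces realize only a set of density $0$ in degree $20$. Hence almost all of the dynamical degrees obtained here for $d=20$ do not come from projective K3 surfaces of any Picard number.
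\end{remark}

\begin{remark}
We do not rule out the possible sixth exception in Theorem \ref{th:A}, and the constant $C$ in Theorem \ref{th:B} is ineffective. Both limitations come from the known lower bounds for $L$-functions at $1$. We also do not claim that the birational automorphisms constructed below are biregular.
\end{remark}

\section{Lattices and hyperk\"ahler manifolds}
This section collects the results that we use, and reduces our problem to one about lattices.

\paragraph{Lattices and gluing}
For a lattice $L$, we write $G(L)=L^\vee/L$ for its discriminant group. For $e\in L$, let $\dv(e)$ be the positive generator of $(e,L)\subset\bZ$. Root lattices are positive definite, and $U$ is the hyperbolic plane. Put $\widetilde\Lambda=U^4\oplus E_8(-1)^2$. The following facts are standard, see \cite{Ni}.

An isometry of a sublattice $M\subset L$ that acts trivially on $G(M)$ extends to $L$ by the identity on $M^\perp$. Two even lattices with opposite discriminant forms can be glued to an even unimodular lattice, and a pair of isometries with matching actions on the discriminant groups extends to it. Every even lattice of rank $r$ embeds primitively in $U^r$. An even lattice $M$ of signature $(p,q)$ with $p\le4$ and $q\le20$ embeds primitively in $\widetilde\Lambda$ if $G(M)$ is generated by fewer than $24-p-q$ elements \cite[Corollary 1.12.3]{Ni}. Finally, if $L'$ is even unimodular and $v\in U^2\oplus L'$ is primitive with $(v,v)=2t\ne0$, then $v^\perp\cong U\oplus L'\oplus\langle-2t\rangle$.

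\begin{theorem}\label{th:square}
If $F$ is the characteristic polynomial of an isometry of an even unimodular lattice, then $|F(1)|$ and $|F(-1)|$ are squares.
\end{theorem}
\begin{proof}
See \cite[Theorem 6.1]{GM} and \cite[Theorem 2.1]{Ta}.
\end{proof}

\paragraph{Binary forms}
We write $[A,B,C]$ for the form $Ax^2+Bxy+Cy^2$. The \textit{form of} an even lattice of rank $2$ is $x\mapsto(x,x)/2$. Let $D>0$ be a non-square discriminant, and let $\cC=\cC(D)$ be the group of proper equivalence classes of primitive forms of discriminant $D$. The forms representing $1$ make up the trivial class. Those representing $-1$ make up a class $J$ with $J^2=1$. If $D$ is squarefree and $J\ne1$, the class number of $\bQ(\sqrt D)$ is $|\cC|/2$.

Each odd prime $p\mid D$ gives a character $\chi_p$ of $\cC$. Its value on a form is $(\frac Ap)$, where $A$ is any represented integer prime to $p$. If $16\mid D$, there is also a character $\chi_4$, with value $(-1)^{(A-1)/2}$ for odd $A$. Let $r$ be the number of odd primes dividing $D$. Genus theory \cite[Chapter 14]{Ca} gives
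\begin{equation}\label{eq:genera}
[\cC:\cC^2]=\begin{cases}2^{r-1}&\text{if $D$ is odd,}\\ 2^{r}&\text{if $D\equiv12\bmod16$,}\\ 2^{r+1}&\text{if $32\mid D$.}\end{cases}
\end{equation}
If $D$ is odd, then the common kernel of the $\chi_p$ is $\cC^2$, and the only relation among them is $\prod_p\chi_p^{v_p(D)}=1$.

\begin{lemma}\label{lem:normal}
Let $t,a\ge1$ and $\epsilon=\pm1$. Suppose that a form of non-square discriminant $t^2a^2-4\epsilon t$ properly represents an integer $A$ prime to $t$. Then it is equivalent to $[A,\,t(2\beta+a),\,t\gamma]$ for some $\beta,\gamma\in\bZ$ with $A\gamma=t\beta(\beta+a)+\epsilon$.
\end{lemma}
\begin{proof}
The form is equivalent to some $[A,B,C]$. We have $B\equiv ta\bmod2$, and $B$ can be changed by any multiple of $2A$. So we may assume that $B=t(2\beta+a)$. Then $AC=t(t\beta(\beta+a)+\epsilon)$, and hence $t\mid C$.
\end{proof}

The next lemma is classical.

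\begin{lemma}\label{lem:small}
Let $\tau\ge4$. An integer $A\ne1$ properly represented by the principal form of discriminant $\tau^2-4$ satisfies $|A|\ge\tau-2$. In particular $J\ne1$.
\end{lemma}
\begin{proof}
Write $A=x^2-\tau xy+y^2$ with $x,y$ coprime and $|x|+|y|$ minimal. Then $xy\ne0$. If $xy<0$ then $A\ge\tau+2$. Otherwise we may assume that $x\ge y>0$. The pair $(\tau y-x,y)$ also represents $A$, so $x\le\tau y/2$ by minimality. Hence $A\le(2-\tau)y^2$.
\end{proof}

\paragraph{Monodromy}
Let $X$ be a hyperk\"ahler manifold of known type and of dimension at least $4$. The lattice $\Lambda=H^2(X,\bZ)$ is as follows.
\[
\begin{array}{c|l@{\qquad}c|l}
\Kn{n}&U^3\oplus E_8(-1)^2\oplus\langle2-2n\rangle&\Kum_n&U^3\oplus\langle-2-2n\rangle\\[2pt]
\OG10&U^3\oplus E_8(-1)^2\oplus A_2(-1)&\OG6&U^3\oplus\langle-2\rangle^2
\end{array}
\]
Let $\mathrm O^+(\Lambda)$ be the group of isometries preserving the orientation of positive $3$-spaces, and let $\Mon(X)\subset\mathrm O^+(\Lambda)$ be the monodromy group.

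\begin{theorem}\label{th:mon}
For type $\Kn{n}$, the group $\Mon(X)$ consists of the $g\in\mathrm O^+(\Lambda)$ that act on $G(\Lambda)$ by $\pm1$. For type $\Kum_n$, it consists of those that act on $G(\Lambda)$ by $\det g$. For type $\OG6$, it is $\mathrm O^+(\Lambda)$.
\end{theorem}
\begin{proof}
See \cite[Lemma 9.2]{Ma1}, \cite{Ma2,Mo} and \cite{MR}, respectively.
\end{proof}

\paragraph{Birational automorphisms}
Assume that $X$ is projective. A birational automorphism acts on $\NS(X)^\perp$ with finite order, and its characteristic polynomial there is a power of a cyclotomic polynomial $\Phi_l$, see \cite[Theorem 2.4]{Og}.

Let $W$ be the group generated by the reflections in the classes of prime divisors of negative square. We call a primitive vector $e\in\NS(X)$ \textit{exceptional} if the reflection in $e$ belongs to $W$. The hyperplanes orthogonal to the exceptional vectors cut the positive cone into \textit{chambers}. The chamber containing the ample classes is called \textit{fundamental}.

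\begin{theorem}\label{th:torelli}
The group $W$ is a normal subgroup of the group of Hodge isometries in $\Mon(X)$, and it acts simply transitively on the chambers. An isometry of $\Lambda$ is induced by a birational automorphism if and only if it is a Hodge isometry, lies in $\Mon(X)$, and preserves the fundamental chamber.
\end{theorem}
\begin{proof}
See \cite[Lemma 5.11 and Theorem 6.18]{Ma1}.
\end{proof}

\begin{theorem}\label{th:exc}
Let $e\in\NS(X)$ be primitive, and let $\dv(e)$ be computed in $\Lambda$.
\begin{enumerate}
\item Let $X$ be of type $\Kn{t+1}$. If $e$ is exceptional, then either $(e,e)=-2$, or $(e,e)=-2t$ and $t\mid\dv(e)$. Conversely, vectors of the first kind are exceptional, and so are those of the second kind if $t$ is an odd prime.
\item Let $X$ be of type $\OG6$. If $e$ is exceptional, then $\dv(e)=2$ and $(e,e)\in\{-2,-4\}$.
\item Let $X$ be of type $\OG10$. If $(e,e)=-2$, or if $(e,e)=-6$ and $3\mid\dv(e)$, then $e$ is exceptional.
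\end{enumerate}
\end{theorem}
\begin{proof}
See \cite[Proposition 9.12 and Theorem 9.17]{Ma1}, \cite{MR} and \cite{MO}, respectively.
\end{proof}

Let $\lambda$ be a Salem number of degree $d$ with minimal polynomial $S$. Let $N$ be a lattice of signature $(1,d-1)$, and $g$ an isometry of $N$ with characteristic polynomial $S$. The eigenvectors for $\lambda^{\pm1}$ span a plane $\Pi\subset N\otimes\bR$ of signature $(1,1)$. We say that $x\in N\otimes\bQ$ is \textit{crossing} if its projection to $\Pi$ has negative square. Since $S$ is irreducible, this projection is nonzero for $x\ne0$. Thus a nonzero $x$ is crossing if and only if $x^\perp$ meets the positive cone of $\Pi$.

\begin{proposition}\label{prop:real}
Let $\Lambda$ be the lattice of type $\Kn{n}$, $\Kum_n$ or $\OG6$. Suppose that $N$ is primitively embedded in $\Lambda$ with $\operatorname{rk}N^\perp\ge3$, and that $g$ extends to an isometry of $\Lambda$ acting on $N^\perp$ by $\pm1$. Then this extension lies in $\mathrm O^+(\Lambda)$, and there is a projective manifold $X$ of the given type with $H^2(X,\bZ)=\Lambda$ and $\NS(X)=N$. If $g\in\Mon(X)$ and no exceptional vector is crossing, then $X$ has a birational automorphism with dynamical degree $\lambda$.
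\end{proposition}
\begin{proof}
The isometry $g$ preserves the positive cone of $N$, and $N^\perp$ has two positive directions. Hence $g\in\mathrm O^+(\Lambda)$. Take a very general period in $N^\perp\otimes\bC$. The surjectivity of the period map and the projectivity criterion \cite{Hu} give $X$, and $g$ is a Hodge isometry.

If no exceptional vector is crossing, then the positive cone of $\Pi$ lies in one chamber, and $g$ preserves this chamber. A conjugate of $g$ by an element of $W$ then preserves the fundamental chamber, and Theorem \ref{th:torelli} applies.
\end{proof}

\begin{proposition}\label{prop:K3n}
Let $d\le20$ and $\epsilon=\pm1$. Let $M$ be an even lattice of signature $(2,d-1)$ such that $G(M)$ is generated by at most $22-d$ elements. Let $v\in M$ be primitive with $(v,v)=2t>0$. Put $N=v^\perp$, and let $L$ be the orthogonal projection of $M$ to $N\otimes\bQ$. Suppose that an isometry $\theta$ of $M$ acts trivially on $G(M)$, that $\theta v=-v$, and that $\epsilon\theta|_N$ has characteristic polynomial $S$. Suppose further that no crossing vector $x$ satisfies
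\begin{equation}\label{eq:obstruct}
x\in N\text{ and }(x,x)=-2,\qquad\text{or}\qquad x\in L\text{ and }(x,x)=-2/t.
\end{equation}
Then $\lambda$ is minimally realizable on a manifold of type $\Kn{t+1}$.
\end{proposition}
\begin{proof}
Embed $M$ primitively in $\widetilde\Lambda$, and extend $\theta$ by the identity on $M^\perp$. The complement $\Lambda$ of $v$ in $\widetilde\Lambda$ is the lattice of type $\Kn{t+1}$. The isometry $g=\epsilon\theta|_\Lambda$ acts by $\epsilon$ on the complement of $N$, and by $-\epsilon$ on $G(\Lambda)\cong G(\bZ v)$. Let $X$ be as in Proposition \ref{prop:real}. Then $g\in\Mon(X)$ by Theorem \ref{th:mon}.

Suppose that $e\in N$ satisfies $t\mid\dv(e)$. Then $e/t\in\Lambda^\vee$, so $e/t$ is the projection of a vector of $\widetilde\Lambda$. This vector lies in $\widetilde\Lambda\cap(M\otimes\bQ)=M$, and hence $e/t\in L$. By Theorem \ref{th:exc}\,(i), every exceptional vector is therefore proportional to a vector satisfying \eqref{eq:obstruct}. So it is not crossing.
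\end{proof}

\section{Proof of the main theorems}

\subsection{Proof of Theorem \ref{th:A}}
Let $\lambda$ be a Salem number of degree $2$. Put $\tau=\lambda+\lambda^{-1}$ and $D=\tau^2-4$. We begin by building lattices of rank $3$ from binary forms. The isometry is defined in the same way as the monodromy of a Seifert matrix.

\begin{lemma}\label{lem:ternary}
Write $\tau+2\epsilon=ta^2$ with $\epsilon=\pm1$ and $t,a\ge1$. Let $P$ be a form of discriminant $D/a^2=t^2a^2-4\epsilon t$, not necessarily primitive. Suppose that $P$ properly represents an integer that is the square of a unit modulo $t$. Then there are an even lattice $M$ of signature $(2,1)$, a primitive $v\in M$ with $(v,v)=2t$ and $(v,M)\subset2\bZ$, and an isometry $\theta$ of $M$ with the following properties.
\begin{enumerate}
\item $\theta$ acts trivially on $G(M)$, and $\theta v=-v$.
\item The characteristic polynomial of $\epsilon\theta$ on $N=v^\perp$ is $z^2-\tau z+1$.
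\item The form of $N$ is $-\epsilon P$, and that of the projection $L$ of $M$ is $-P/t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:normal}, we may write $-P=[A,t(2\beta+a),t\gamma]$ with $A=t\alpha-b^2$ for some $\alpha,b\in\bZ$. Put
\[ V=\begin{pmatrix}t&b&0\\ b&\alpha&\beta+a\\ 0&\beta&\gamma\end{pmatrix}. \]
Then $\det V=A\gamma-t\beta(\beta+a)=\epsilon$. Let $M=\bZ^3$ have Gram matrix $V+V^\top$, let $v$ be the first basis vector, and put $\theta=-V^{-1}V^\top$. We have $\theta^\top V\theta=V$, so $\theta$ is an isometry. The map $1-\theta=V^{-1}(V+V^\top)$ sends $M^\vee$ to $M$, and $Vv=V^\top v$. This proves (i). Assertion (ii) follows from
\[ \det(zV+V^\top)=(z+1)\bigl(\epsilon(z+1)^2-ta^2z\bigr)=\epsilon(z+1)(z^2-\epsilon\tau z+1). \]

Projecting the last two basis vectors shows that the form of $L$ is $-P/t$. In particular $M$ has signature $(2,1)$. Since $b$ is prime to $t$, we have $[L:N]=t$, so the form of $N$ has the same discriminant as $P$. The map $(1+\theta)/a=V^{-1}(V-V^\top)/a$ is integral and induces a map $L\to N$. It multiplies squares by $(2+\epsilon\tau)/a^2=\epsilon t$. So its image has form $-\epsilon P$, and it equals $N$ by comparison of discriminants.
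\end{proof}

\begin{proposition}\label{prop:suff}
Let $\epsilon=\pm1$. Each of the following conditions implies that $\lambda$ is minimally realizable.
\begin{enumerate}
\item There is a form of discriminant $D$ that properly represents the square of a unit modulo $\tau+2\epsilon$, and represents neither $1$ nor $\epsilon$.
\item $\tau+2\epsilon$ is a square.
\item $\tau+2\epsilon$ is a power of $2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i). Apply Lemma \ref{lem:ternary} with $a=1$. By its assertion (iii), no vector satisfies \eqref{eq:obstruct}. So Proposition \ref{prop:K3n} applies.

(ii). Apply Lemma \ref{lem:ternary} with $t=1$ and any $P$. Then $M=\bZ v\oplus N$, so $\theta|_N$ acts trivially on $G(N)$. Embed $N$ primitively in the summand $U^3$ of the lattice $\Lambda$ of type $\Kum_2$. Extend $\theta|_N$ by the identity on $N^\perp$, and let $g$ be $\epsilon$ times this extension. Then $\det g=\epsilon$, and $g$ acts on $G(\Lambda)=\bZ/6\bZ$ by $\epsilon$. So $g$ is a monodromy operator. A reflection in a vector of $N$ has determinant $-1$ and fixes the summand $\langle-6\rangle$, so it is not a monodromy operator. Hence there is no exceptional vector, and Proposition \ref{prop:real} applies.

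(iii). By (ii), we may assume that $\tau+2\epsilon=2a^2$ with $a$ a power of $2$, and that $\tau\ne6$. In particular $a\ge4$ if $\epsilon=1$. Put $\Delta=a^2-2\epsilon$, and apply Lemma \ref{lem:ternary} with $t=2$ and $P=[-1,0,\Delta]$.

The lattice $N$ has no vector of square $-4$, because $x^2-\Delta y^2=-2\epsilon$ has no solution. Indeed, if $\epsilon=-1$ then $3\mid\Delta$, and $2$ is not a square modulo $3$. If $\epsilon=1$ then $\Delta/2\equiv3\bmod4$, so $\Delta$ has a prime factor $\ell\equiv3\bmod4$, and $-2\equiv-a^2$ is not a square modulo $\ell$.

Embed $M$ primitively in $U^3$, and extend $\theta$ by the identity. It preserves $v^\perp=U^2\oplus\bZ u_1$, where $(u_1,u_1)=-4$. Let $u_2$ be a new vector of square $-4$, and put
\[ \Lambda=(U^2\oplus\bZ u_1)\oplus(U\oplus\bZ u_2)+\bZ\,\frac{u_1+u_2}2\;\cong\;U^3\oplus\langle-2\rangle^2. \]
This is the lattice of type $\OG6$. The class of $u_1/2$ is the only element of order $2$ in $G(v^\perp)$, so $g=\epsilon(\theta|_{v^\perp}\oplus\mathrm{id})$ preserves $\Lambda$. A vector of $v^\perp$ with divisibility $2$ in $\Lambda$ lies in $2U^2\oplus\bZ u_1$, and its square is divisible by $4$. By Theorem \ref{th:exc}\,(ii), there is therefore no exceptional vector in $N$, and Proposition \ref{prop:real} applies.
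\end{proof}

For example, if $\tau=13$ then the form $[3,15,5]$ satisfies (i) with $\epsilon=-1$. It gives a manifold of type $\Kn{12}$.

\begin{proposition}\label{prop:exist}
If $\lambda$ is not minimally realizable, then $\tau-2$ is a prime and \textup{(i)} or \textup{(ii)} of Theorem \textup{\ref{th:A}} holds.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:suff}, neither of the numbers $\tau\pm2$ is a square or a power of $2$. In particular each has an odd prime factor, and $\tau\ge5$. Moreover, no form satisfies Proposition \ref{prop:suff}\,(i).

Suppose that $\tau\equiv0\bmod4$. Then $D\equiv12\bmod16$. By \eqref{eq:genera}, the characters $\chi_p$ with $p\mid\tau+2$ have a nontrivial common kernel. Since $\tau+2\equiv2\bmod4$, a nontrivial class in this kernel satisfies Proposition \ref{prop:suff}\,(i) with $\epsilon=1$. This is a contradiction.

Suppose that $\tau\equiv2\bmod4$. Then $32\mid D$. Choose $\epsilon$ with $\tau+2\epsilon\equiv4\bmod8$. By \eqref{eq:genera}, there is a nontrivial class killed by $\chi_4$ and by all $\chi_p$ with $p\mid\tau+2\epsilon$. It differs from $J$ because $\chi_4(J)=-1$. This is again a contradiction. Hence $\tau$ is odd.

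Suppose that $p^2\mid\tau-2\epsilon$ for a prime $p$ and a sign $\epsilon$. As $\tau-2\epsilon$ is not a square, the characters $\chi_\ell$ with $\ell\mid\tau+2\epsilon$ are independent on $\cC(D/p^2)$. Choose $P'\in\cC(D/p^2)$ with $\chi_\ell(P')=(\frac p\ell)$ for all these $\ell$. Then $pP'$ satisfies Proposition \ref{prop:suff}\,(i), which is impossible. Hence $D$ is squarefree.

Let $r_\epsilon$ be the number of primes dividing $\tau+2\epsilon$, and let $H_\epsilon\subset\cC$ be the common kernel of the corresponding characters. By \eqref{eq:genera},
\[ |H_\epsilon|\ge|\cC^2|\cdot2^{\,r_{-\epsilon}-1}. \]
On the other hand, Proposition \ref{prop:suff}\,(i) forces $H_1=\{1\}$ and $H_{-1}\subset\{1,J\}$. So $\cC^2$ is trivial, $\tau-2$ is a prime, and $r_1\le2$. By Lemma \ref{lem:small}, we have $J\ne1$, and the class number of $\bQ(\lambda)$ is $|\cC|/2=2^{r_1-1}$.

If $r_1=1$, we are in case (i). If $r_1=2$ then $J\in H_{-1}$, so $\tau-2\equiv\tau+2\equiv1\bmod4$. Since $J\notin\cC^2$, some prime factor of $D$ is congruent to $3$ modulo $4$. Hence both prime factors of $\tau+2$ are, and we are in case (ii).
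\end{proof}

We turn to the converse. The following lemma shows that, when $D$ is squarefree, the gluing used above is forced.

\begin{lemma}\label{lem:forced}
Suppose that $\tau\ge5$ and that $D$ is squarefree. Let $g$ be an isometry of an even lattice $\Lambda$, and let $N\subset\Lambda$ be a primitive invariant sublattice of rank $2$ on which $g$ has characteristic polynomial $z^2-\tau z+1$. Suppose that $g$ acts on $N^\perp$ by a sign $\epsilon$ and on $G(\Lambda)$ by a sign $\kappa$. Put $t=\tau+2\epsilon$.

Then the form of $N$ has discriminant $D$, and $\kappa=-\epsilon$. Moreover, every $y\in N^\vee$ with $ty\in N$ lies in $\Lambda^\vee$. The classes of these $y$ make up $2G(\Lambda)$, which has order $t$.
\end{lemma}
\begin{proof}
Every $y\in N^\vee$ is the projection of some $x\in\Lambda^\vee$. Then $(g^2-1)y=(g^2-1)x$ lies in $\Lambda$, and hence in $N$. So $g^2$ acts trivially on $G(N)$.

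Let $\Gamma$ be a Gram matrix of $N$. The map $g-g^{-1}$ is skew-adjoint, so on $N$ it equals $u\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\Gamma$ for some $u\in\bQ$. It sends $N^\vee$ into $N$, so $u\in\bZ$. Taking determinants gives $D=-u^2\det\Gamma$. Thus $u=\pm1$, the form of $N$ has discriminant $D$, and $G(N)\cong N/(g^2-1)N$. As $D$ is odd, we get $G(N)=G'\oplus G''$, where $g$ acts by $-\epsilon$ on $G'$ and by $\epsilon$ on $G''$. The orders of $G'$ and $G''$ are $t$ and $\tau-2\epsilon$. They are coprime, so the sum is orthogonal.

Let $H=(\Lambda^\vee\cap(N\otimes\bQ))/N$. It is a subgroup of both $G(N)$ and $G(\Lambda)$. If $y$ is the projection of some $x\in\Lambda$, then $(g-\epsilon)y=(g-\epsilon)x\in N$, so the class of $y$ lies in $G''$. Hence $G'\subset H$. Since $t\ge3$ is odd, this gives $\kappa=-\epsilon$ and $H=G'$. Finally $H\supset(g-\epsilon)G(\Lambda)=2G(\Lambda)$, and the reverse inclusion holds because $H$ has odd order.
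\end{proof}

\begin{proposition}\label{prop:nonexist}
If $\tau-2$ is a prime and \textup{(i)} or \textup{(ii)} of Theorem \textup{\ref{th:A}} holds, then $\lambda$ is not minimally realizable.
\end{proposition}
\begin{proof}
The numbers $\tau\pm2$ are odd, squarefree, coprime and greater than $1$. Suppose that $X$ is projective of known type with $\rho_X=2$, and that $\lambda(f)=\lambda$. By Theorem \ref{th:K3}, $X$ is not a K3 surface. Put $g=f^*$, $\Lambda=H^2(X,\bZ)$ and $N=\NS(X)$.

The images of an ample class under the powers of $g$ approach both boundary rays of the positive cone of $N\otimes\bR$. They lie in the fundamental chamber, which is convex. Hence there is no exceptional vector. Let $\Phi_l^j$ be the characteristic polynomial of $g$ on $N^\perp$. As in \cite[\S3.2]{Ta}, we restrict $l$ by means of Theorem \ref{th:square}.

Suppose that $X$ is of type $\OG6$. Then $\deg\Phi_l$ divides $6$, so $l\in\{1,2,3,4,6,7,9,14,18\}$. In each case there is a sign $\sigma$ with $|\Phi_l(\sigma)|\in\{1,2\}$. Glue $\Lambda$ to $\langle2\rangle^2$. The isometry $g$ fixes or exchanges the two standard generators of $G(\Lambda)$. Accordingly, it extends by $-\sigma$ or by a rotation of order $4$ on $\langle2\rangle^2$. Evaluating the characteristic polynomial at $\sigma$, we see that $\tau-2\sigma$ is a square times a power of $2$. This is impossible.

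Suppose that $X$ is of type $\OG10$. Then $l\in\{1,2,3,4,6,23,46\}$. Glue $\Lambda$ to $A_2$, and extend $g$ by a rotation of order $3$ or $6$. If $l\ge3$ then $\Phi_l(\pm1)\in\{1,2,3,23\}$, and Theorem \ref{th:square} shows that both $\tau-2$ and $\tau+2$ divide $3\cdot23$. This is impossible, so $l\le2$. For types $\Kn{n}$ and $\Kum_n$, we have $l\le2$ because $N^\perp$ has odd rank.

Thus $g$ acts on $N^\perp$ by a sign $\epsilon$, and Lemma \ref{lem:forced} applies. For type $\Kum_n$, Theorem \ref{th:mon} gives $\kappa=\det g=\epsilon$, contrary to the lemma. So, with $t=\tau+2\epsilon$, either $X$ is of type $\Kn{t+1}$, or $X$ is of type $\OG10$ and $t=3$. In both cases $2G(\Lambda)$ has a generator of square $-2/t$ modulo $\bZ$.

By Lemma \ref{lem:normal}, the form of $N$ is $Q=[A,t(2\beta+1),t\gamma]$ in some basis $x,y$, with $A\gamma\equiv\epsilon\bmod t$. The vector $y/t$ generates $2G(\Lambda)$ and has square $2\gamma/t$. So $-\gamma$, and hence $-\epsilon A$, is a square modulo $t$. In other words,
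\[ \chi_p(-\epsilon Q)=1\quad\text{for all }p\mid t. \]
The hypothesis on the class number and \eqref{eq:genera} show that $\cC^2$ is trivial, and that $|\cC|$ is $2$ in case (i) and $4$ in case (ii).

Suppose that $\epsilon=1$. Since $\tau-2$ is a prime, all the characters $\chi_p$ are trivial on $-Q$. So $-Q$ is principal, and $N$ has a vector of square $-2$.

Suppose that $\epsilon=-1$. Then $t$ is an odd prime. The kernel of $\chi_t$ is $\{1\}$ in case (i) and $\{1,J\}$ in case (ii). If $Q$ lies in the class $J$, then $N$ has a vector of square $-2$. Otherwise $Q=[1,\tau,1]$ in some basis $x',y'$. The vector $e=x'-y'$ then has square $-2t$, and $e/t\in N^\vee$. By Lemma \ref{lem:forced}, we have $t\mid\dv(e)$.

In every case Theorem \ref{th:exc} gives an exceptional vector, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:A}}]
The criterion follows from Propositions \ref{prop:exist} and \ref{prop:nonexist}. It remains to find the values of $\tau$.

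For $\tau=5,9,21,19,31$, we have $D=3\cdot7$, $7\cdot11$, $19\cdot23$, $17\cdot3\cdot7$, $29\cdot3\cdot11$. In these five fields no prime below the Minkowski bound $\sqrt D/2$ splits. So $\cC$ is generated by $J$ and the classes of the ramified primes, and $\cC^2$ is trivial. By \eqref{eq:genera}, the class numbers are $1,1,1,2,2$.

D.~Byeon, M.~Kim and J.~Lee \cite{BKL} prove that the class number is greater than $1$ whenever $\tau^2-4$ is squarefree and $\tau>21$. The only other candidate for (i) is $\tau=15$. There the prime $5$ splits, and its factors are not principal by Lemma \ref{lem:small}. This settles case (i).

Assume that we are in case (ii). The class number formula gives $\sqrt D\,L(1,(\frac D\cdot))<4\log\tau$. By Tatuzawa's theorem \cite{Tz}, we have $L(1,(\frac D\cdot))>\frac{0.655}{15}D^{-1/15}$ for all fundamental discriminants $D\ge e^{15}$, with at most one exception. The two inequalities are incompatible for $\tau\ge2000$.

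Now let $31<\tau<2000$, and write $\tau+2=p_1p_2$ with $p_1<p_2$. We claim that no odd prime $\ell<p_2$ splits in $\bQ(\lambda)$. Otherwise there are prime ideals of norms $\ell$ and $p_1$. Their product has norm at most $(p_2-2)p_1<\tau-2$. By Lemma \ref{lem:small}, none of these three ideals is principal, which is impossible in a class group of order $2$.

The claim excludes $\tau=75$, where $5$ splits. Hence $p_2\ge19$. The claim for $\ell=5,7,11,13$ and the conditions on the factors of $\tau\pm2$ leave the following residues of $\tau$.
\[
\begin{array}{c|c|c|c|c|c|c}
\text{modulus}&4&3&5&7&11&13\\\hline
\text{residues}&3&0,1&1,4&0,3,4,5&0,1,5,6,9,10&3,5,6,7,8,10
\end{array}
\]
The solutions in our range are $159$, $231$, $291$, $319$, $439$, $759$, $879$, $991$, $1011$, $1099$, $1111$, $1579$, $1659$, $1671$, $1711$, $1771$ and $1879$. For only six of them do $\tau\pm2$ factor as required, and each of the six has a split prime $\ell<p_2$:
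\[
\begin{array}{c|cccccc}
\tau&159&319&1099&1659&1671&1711\\\hline
p_2&23&107&367&151&239&571\\
\ell&17&29&17&31&17&17
\end{array}
\]
So case (ii) does not occur in this range. Among $\tau\le31$, only $19$ and $31$ have the required factorization.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Let $\lambda$ be a Salem number of degree $d=2m\le20$. Put
\[ \tau=\lambda+\lambda^{-1},\quad K=\bQ(\lambda),\quad k=\bQ(\tau),\quad t=S(-1)=\Nm_{k/\bQ}(\tau+2), \]
and write $s=s(\lambda)$ and $c=c(\lambda)$. We assume that $s>1$. A bar denotes the involution of $K/k$, and $\fD$ is the different of $k$. We write $d_K$ and $d_k$ for the absolute values of the discriminants. A subscript $p$ denotes completion at the rational prime $p$.

\begin{proposition}\label{prop:family}
There are $a\in k^\times$ and a fractional ideal $\fL$ of $K$ with the following properties.
\begin{enumerate}
\item $a$ is negative at the $m-1$ real places of $k$ that become complex in $K$.
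\item The ideal $\fn=a\Nm_{K/k}(\fL)$ is contained in $(c(\tau+2)\fD)^{-1}$.
\item Give $\bQ\times K$ the form
\[ \bigl((x_0,x),(y_0,y)\bigr)=2x_0y_0/t+\Tr_{K/\bQ}(ax\bar y), \]
and let $\theta$ be multiplication by $(-1,\lambda)$. For every fractional ideal $\fa=\fc\bar\fc^{-1}$ of $K$, there is a $\theta$-invariant even lattice $M\subset\bQ\times K$ of full rank such that $G(M)$ is cyclic, $\theta$ acts trivially on $G(M)$, and $v=(t,0)$ is primitive in $M$. The projection $L$ of $M$ to $K$ satisfies $L\subset\fa\fL$ and $M\cap K=(\lambda+1)L$.
\end{enumerate}
Moreover, $d_K\ge s\,d_k^2$.
\end{proposition}
\begin{proof}
Put $F(z)=(z+1)S(z)$ and $\cA=\bZ[z]/(F)\subset\bQ\times K$. The involution $z\mapsto z^{-1}$ fixes the element
\[ w=\frac{(-1)^mz^{m-1}(z-1)}{F'(z)}=\left(\frac2t,\;w_K\right),\qquad w_K=\frac{(-1)^m}{(\tau+2)R'(\tau)}. \]
Give $\cA$ the form $\Tr(wx\bar y)$. By Euler's formula, $\Tr(z^i/F'(z))=0$ for $0\le i<d$, and the dual of $\cA$ for the trace is $F'(z)^{-1}\cA$. Hence the basis vectors $z^i$ are isotropic, and $\cA^\vee=(z-1)^{-1}\cA$. So $\cA$ is even, $G(\cA)$ is cyclic, and $\theta=z$ acts trivially on $G(\cA)$. The vector $v=S(z)$ is primitive, and $\cA\cap K=(\lambda+1)\bZ[\lambda]$.

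For odd $p$, write $\cA_p=\cA_+\times\cA_-\times\cA_0$, where $\cA_\pm$ is the local factor at $(p,z\mp1)$, possibly zero. This decomposition is orthogonal. Suppose that $p$ divides $S(\pm1)$ exactly once. Then the local factors of $\bZ_p[\lambda]$ at $(p,\lambda\mp1)$ and of $\bZ_p[\tau]$ at $(p,\tau\mp2)$ have principal maximal ideals. So they are discrete valuation rings with residue field $\bZ/p\bZ$, and $R'(\tau)$ generates $\fD$ at the corresponding prime of $k$. This prime ramifies in $K$, since there is one prime above it and the residue degree is $1$. It follows that $s$ divides $d_K/d_k^2$.

We now define $a_p\in k_p^\times$ and a lattice $M_p$ for the form with weight $(2/t,a_p)$. If $p$ is bad, put $a_p=w_K$ and $M_p=\cA_p$. If $p$ is not bad, let $\cO_0$ be the normalization of $\cA_0$, and put $M_p=\cA_+\times\cA_-\times\cO_0$. At the primes belonging to $\cA_\pm$, let $a_p=w_K$. At those belonging to $\cA_0$, let $a_p$ generate $\fD^{-1}$. There $\tau^2-4$ is a unit, so $K/k$ is unramified and $\cO_0$ is self-dual.

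Each $M_p$ has the local versions of the properties proved for $\cA$, and its projection to $K_p$ generates $\cO_{K,p}$. The element $(\tau+2)a_p$ generates $\fD_p^{-1}$ if $p$ is not bad. If $p$ is bad, then $c(\tau+2)a_p=\pm c/R'(\tau)$ is integral at $p$. All of this remains true if, for one prime $q\mid s$, we multiply the weight on the factor $\cA_+$ by a unit of the corresponding completion of $k$.

We want $a\in k^\times$ satisfying (i) such that $a_p/a$ is a norm from $K_p$ for every $p$. The only obstruction is the product formula for Hilbert symbols \cite[71:19]{OM}. Since $K/k$ ramifies at the chosen prime over $q$, some unit there is not a norm. Multiplying by this unit if necessary, we obtain $a$.

Write $a_p=a\xi_p\bar\xi_p$, with $\xi_p$ a unit for almost all $p$, and let $\fL$ be the ideal generated locally by the $\xi_p$. Then $\fn$ is generated locally by the $a_p$, which gives (ii). If $\fc$ is generated locally by elements $\zeta_p$, then the lattice with completions $(1,\xi_p\zeta_p\bar\zeta_p^{-1})M_p$ satisfies (iii).
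\end{proof}

By (i), each of these lattices $M$ has signature $(2,d-1)$. So it satisfies the hypotheses of Proposition \ref{prop:K3n} with $\epsilon=1$, except possibly the last one. We compare the number of available ideal classes with the number for which that hypothesis fails.

Let $\cC_K\subset\Cl(K)$ be the group of classes of ideals $\fc\bar\fc^{-1}$. Choose one lattice $M$ for each class in $\cC_K$, and call the class \textit{obstructed} if some crossing vector satisfies \eqref{eq:obstruct} for this $M$. In the next two lemmas $\delta>0$ is arbitrary, and the implied constants depend only on $d$ and $\delta$. Note that $t$, $c$, $d_k$ and $d_K$ are bounded by a constant times a fixed power of $\lambda$.

\begin{lemma}\label{lem:lower}
We have $|\cC_K|\gg\lambda^{-\delta}(s\,d_k)^{1/2}$.
\end{lemma}
\begin{proof}
The group $\cC_K$ is isomorphic to the quotient of $\Cl(K)$ by its invariant classes. By Chevalley's formula \cite[Chapter 13, Lemma 4.1]{La2}, there are at most $2^rh_k$ invariant classes, where $r$ is the number of places ramified in $K/k$. For any $\delta'>0$ we have $2^r\ll\lambda^{\delta'}$.

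The units of $k$ and $\lambda$ generate a subgroup of finite index in $\cO_K^\times$, with regulator $2^{m-1}\Reg_k\log\lambda$. Hence
\[ |\cC_K|\ge\frac{h_K}{2^rh_k}\gg\frac{1}{\lambda^{\delta'}\log\lambda}\cdot\frac{h_K\Reg_K}{h_k\Reg_k}. \]
The Brauer--Siegel theorem for fields of fixed degree \cite[Chapter XVI]{La1} gives $h_K\Reg_K\gg d_K^{1/2-\delta'}$ and $h_k\Reg_k\ll d_k^{1/2+\delta'}$. Taking $\delta'$ small and using $d_K\ge s\,d_k^2$, we obtain the lemma.
\end{proof}

\begin{lemma}\label{lem:upper}
The number of obstructed classes is $\ll\lambda^{\delta}c^md_k^{1/2}$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of $\beta\in(c\fD)^{-1}$ all of whose conjugates lie in $[-1,0)$. The lattice $(c\fD)^{-1}\subset\bR^m$ has covolume $c^{-m}d_k^{-1/2}$. Its dual $c\cO_k$ has no nonzero vector of length less than $1$. By Mahler's transference theorem, the successive minima of $(c\fD)^{-1}$ are therefore bounded in terms of $m$. So it has a fundamental domain of bounded diameter, and
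\[ |\mathcal B|\ll c^md_k^{1/2}. \]

Suppose that the class of $\fa$ is obstructed by $x\in L$, and put $\alpha=ax\bar x\in\fn$. Then $(x,x)=2\Tr_{k/\bQ}\alpha$. The element $\alpha$ is negative at the $m-1$ places of Proposition \ref{prop:family}\,(i). At the remaining real place, $2\alpha$ is the square of the projection of $x$ to $\Pi$, which is also negative. Thus $\alpha$ is totally negative.

If $x\in M\cap K=(\lambda+1)L$ and $(x,x)=-2$, then $\alpha$ lies in $(\tau+2)\fn\subset(c\fD)^{-1}$ and has trace $-1$. So $\alpha\in\mathcal B$. If $(x,x)=-2/t$, then $t\alpha$ has trace $-1$, and it lies in $(c\fD)^{-1}$ because $\tau+2$ divides $t$. So $t\alpha\in\mathcal B$. Hence there are at most $2|\mathcal B|$ possibilities for $\alpha$.

Write $x\cO_K=\fa\fL\fb$ with an integral ideal $\fb$. Then $\fb$ determines the class of $\fa$. Its norm is $|\Nm_{k/\bQ}\alpha|/\Nm(\fn)$, which depends only on $\alpha$ and is at most $c^mt\,d_k$. By the divisor bound, there are $\ll\lambda^\delta$ ideals of this norm. The lemma follows.
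\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{th:B}}]
(i). Take $\delta=\eta/4$. If $s\ge Cc^d\lambda^\eta$ with $C$ large, then $s>1$, and Lemmas \ref{lem:lower} and \ref{lem:upper} show that some class is not obstructed. Proposition \ref{prop:K3n} applies to the corresponding lattice.

(ii). By F.~G\"otze and A.~Gusakova \cite{GG}, there are $\gg H^m$ Salem numbers $\lambda\le H$ of degree $2m$; for $m=1$ this is clear. The coefficients of their polynomials $R$ are $O(H)$, and $|R(\pm2)|=|S(\pm1)|\ne0$. Fix integers $Y\ge2$ and $E\ge1$. We discard three sets of monic polynomials $R$ of degree $m$ with coefficients $O(H)$ and $R(\pm2)\ne0$.

First, discard those for which $p^2$ divides $R(2)$ or $R(-2)$ for some prime $p>Y$. Varying only the constant term, we see that their number is
\[ \ll H^{m-1}\sum_{Y<p\ll\sqrt H}\left(\frac H{p^2}+1\right)\ll\frac{H^m}Y+H^{m-1/2}. \]
Second, discard those with $|R(2)|\le H^{1/2}$. There are $\ll H^{m-1/2}$ of them. Third, discard those for which $p^E$ divides $R(2)\disc R$ for some $p\le Y$. For fixed $Y$, their density tends to $0$ as $E\to\infty$, because the zero set of a nonzero polynomial has measure zero in $\bZ_p^m$.

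For the remaining Salem numbers, $c(\lambda)$ is bounded in terms of $Y$ and $E$, and $s(\lambda)\gg_{Y,E}H^{1/2}$. When $H$ is large they satisfy the hypothesis of (i) with $\eta=1/4$. Letting $H$, $E$ and $Y$ tend to infinity in this order proves (ii).

(iii). We have $d\le\rho_X\le b_2(X)-2$. So $d\ge22$ is possible only for type $\OG10$ with $d=\rho_X=22$. Glue $H^2(X,\bZ)$ to $A_2$ as in the proof of Proposition \ref{prop:nonexist}. The extended isometry has characteristic polynomial $S\,\Phi_l^j\,\Phi_3$ or $S\,\Phi_l^j\,\Phi_6$, with $l\in\{1,2,3,4,6\}$. It does not vanish at both $1$ and $-1$. By Theorem \ref{th:square}, one of $|R(\pm2)|$ is a square times $1$, $2$, $3$ or $6$. This holds for only $O(H^{m-1/2})$ polynomials $R$ with coefficients $O(H)$. Together with the lower bound of \cite{GG}, this proves (iii).
\end{proof}

\end{document}
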